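\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\kk}{{\bf k}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\noindent{\Large The maximal level of $n$-dimensional algebras over an algebraically closed field}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
{\it The level of an algebra is the length of a longest chain of proper degenerations starting at it. We first show that the level of an $n$-dimensional algebra is at most $n(n+1)/2$. Next we construct $n$-dimensional Lie algebras of level at least $(n-12)(n-13)/2$ and commutative associative algebras of level at least $n^2/2-6n^{3/2}$. It follows that the maximal level is asymptotic to $n^2/2$ in every variety of algebras with nonzero multiplication, in any characteristic.}

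\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Algebras in this paper are not assumed to satisfy any identity. An $n$-dimensional algebra degenerates to another one if the second lies in the closure of the orbit of the first under changes of basis. Degenerations order the isomorphism classes of $n$-dimensional algebras, and the height of an algebra in this order is called its level. This notion was introduced by Gorbatsevich \cite{G91} as a measure of the complexity of a multiplication.

Most of what is known concerns small levels and small dimensions. The algebras of level one were described in \cite{G91,KO}, and those of level two in \cite{KV2}. Kaygorodov and Volkov \cite{KV} found all degenerations of $2$-dimensional algebras and showed that the greatest level among them is $3$. Further classifications are collected in the survey \cite{KKP}.

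We consider the opposite question, which goes back to Gorbatsevich's work \cite{G91,G98}: how large can the level be? For a variety $\mathfrak V$ defined by polynomial identities, let $\lev_n(\mathfrak V)$ be the maximal level of an $n$-dimensional algebra from $\mathfrak V$. The usual upper estimate is the dimension of the orbit, and it gives a bound with leading term $n^2$. Lower estimates come from families whose degenerations are understood. The levels of almost abelian Lie algebras \cite{G98,KV2} are governed by the dominance order on partitions, whose longest chains have length of order $n^{3/2}$ \cite{GK}. Chains of length about $n^2/8$ can be extracted from the closure order of matrix pencils \cite{P,DK}. To our knowledge, the asymptotic behaviour of $\lev_n(\mathfrak V)$ has not been determined for any nontrivial variety, including the varieties of Lie algebras, of associative algebras and of all algebras.

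We determine it for all varieties at once. If $\mathfrak V$ contains an algebra with nonzero multiplication, then
$$\lim_{n\to\infty}\frac{\lev_n(\mathfrak V)}{n^2}=\frac12 .$$
Thus the dimension of the orbit overestimates the maximal level by a factor of two. If $\mathfrak V$ contains a noncommutative algebra, as the three varieties above do, then the error term is linear:
$$\frac{(n-12)(n-13)}2\le \lev_n(\mathfrak V)\le\frac{n(n+1)}2\qquad(n\ge13).$$
These statements form Theorem \ref{main}. We do not find the exact value of $\lev_n(\mathfrak V)$.

Our starting point is the method by which non-degenerations are proved in \cite{KV}, and which originates in \cite{GO,S}. One places an algebra in a closed set invariant under triangular changes of basis, called a separating set, and then all degenerations of the algebra are represented in the same set. We observe that the least dimension of such a set drops under every proper degeneration. This gives the upper bound in Section \ref{upper}.

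The main work is to construct chains along which this dimension drops, on average, by little more than one. In Section \ref{anti} we do this for two-step nilpotent Lie algebras, removing the generators one at a time. In Section \ref{comm} we do it for two-step nilpotent commutative algebras, removing the products one at a time. In both cases, the orbits of a solvable group split each removal into many proper degenerations. In Section \ref{var} we check that every nontrivial variety contains one of these two classes.

\section{Definitions and notation}

We fix an algebraically closed field $\kk$ and an $n$-dimensional space $V$ with a basis. The group $G=GL(V)$ acts on the affine space $\mathcal A_n=\operatorname{Hom}(V\otimes V,V)$ by
$$(g*\mu)(x\otimes y)=g\mu(g^{-1}x\otimes g^{-1}y),$$
and the orbits $O(\mu)$ are the isomorphism classes of $n$-dimensional algebras. Let $\mu$ and $\mu'$ represent algebras $A$ and $A'$. We write $A\to A'$, and say that $A$ {\it degenerates} to $A'$, if $\mu'$ lies in the Zariski closure of $O(\mu)$. The degeneration is {\it proper} if $A\not\cong A'$. The {\it level} $\lev(A)$ is the greatest $m$ for which there is a chain $A=A_m\to\dots\to A_0$ of proper degenerations. Degeneration is transitive. Hence $A\to A'$ implies $\lev(A)\ge\lev(A')$, with strict inequality if the degeneration is proper.

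We use two standard facts. First, an orbit of an algebraic group is open in its closure, and the other orbits in this closure have smaller dimension. Second, suppose that $f\mapsto\mu_f$ is a morphism from a variety $F$ to $\mathcal A_n$ and that $\mu_f$ represents $A$ for all $f$ in a dense subset of $F$. Then $A$ degenerates to every $\mu_f$. In particular, a basis depending on $t\in\kk^*$ in which the structure constants are polynomials in $t$ gives a degeneration, obtained by putting $t=0$.

All our examples have the following form. Let $\beta\colon U\otimes U\to Z$ be a linear map, where $\dim U+\dim Z\le n$. We denote by $A(\beta)$ the $n$-dimensional algebra
$$U\oplus Z\oplus\kk^{\,n-\dim U-\dim Z},$$
in which $xy=\beta(x\otimes y)$ for $x,y\in U$ and the last two summands lie in the annihilator.

\begin{lemma}\label{iso}
Let $\beta\colon U\otimes U\to Z$ and $\beta'\colon U\otimes U\to Z'$ be such that $A(\beta)\cong A(\beta')$. Then there are $g\in GL(U)$ and an isomorphism $h\colon\operatorname{Im}\beta\to\operatorname{Im}\beta'$ such that $\beta'(gx\otimes gy)=h\beta(x\otimes y)$ for all $x,y\in U$.
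\end{lemma}

\begin{proof}
Let $\theta\colon A(\beta)\to A(\beta')$ be an isomorphism. The quotient of each algebra by its annihilator is a quotient of $U$. The isomorphism between these quotients induced by $\theta$ lifts to some $g\in GL(U)$. For $x\in U$, the element $\theta(x)-gx$ lies in the annihilator, and so $(gx)(gy)=\theta(xy)$. Take for $h$ the restriction of $\theta$ to $A(\beta)^2=\operatorname{Im}\beta$.
\end{proof}

\section{Separating sets and the upper bound}\label{upper}

Let $B\subset G$ be the group of lower triangular matrices. For an $n$-dimensional algebra $A$ we put
$$b(A)=\min\{\dim (B*\mu)\mid \mu\in\mathcal A_n\text{ represents }A\}.$$
Equivalently, $b(A)$ is the least dimension of a closed $B$-invariant set in which $A$ is represented.

\begin{theorem}\label{drop}
If $A\to A'$ is a proper degeneration, then $b(A')<b(A)$.
\end{theorem}

The proof rests on the known principle behind separating sets \cite{GO,S,KV}.

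\begin{lemma}\label{sep}
If $\mathcal R\subset\mathcal A_n$ is closed and $B$-invariant, then $G*\mathcal R$ is closed.
\end{lemma}

\begin{proof}
The set $\{(gB,\lambda)\mid g^{-1}*\lambda\in\mathcal R\}$ is closed in $G/B\times\mathcal A_n$. Its projection to $\mathcal A_n$ is $G*\mathcal R$, which is closed because $G/B$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drop}]
Represent $A$ by $\mu$ with $\dim(B*\mu)=b(A)$, and put $\mathcal R=\overline{B*\mu}$. By Lemma \ref{sep}, $\overline{O(\mu)}\subset G*\mathcal R$. Hence $A'$ is represented by some $\lambda\in\mathcal R$. Since $A'\not\cong A$, we have $\lambda\notin B*\mu$. Therefore $b(A')\le\dim(B*\lambda)<\dim(B*\mu)$.
\end{proof}

\begin{corollary}\label{bound}
Let $s(A)$ be the maximal dimension of a closed connected solvable subgroup of $\Aut(A)$. Then
$$\lev(A)\le b(A)=\frac{n(n+1)}2-s(A).$$
\end{corollary}

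\begin{proof}
The inequality follows from Theorem \ref{drop}. For the equality, note that $\dim(B*\mu)=\dim B-\dim(B\cap\Aut(\mu))$. The group $B\cap\Aut(\mu)$ is solvable, so its dimension is at most $s(A)$. Any connected solvable subgroup of $G$ is conjugate to a subgroup of $B$, so the value $s(A)$ is attained for some $\mu$ representing $A$.
\end{proof}

For $n=2$, the automorphism groups and levels listed in \cite{KV} show that $\lev(A)=b(A)$ for every algebra except the one denoted there by ${\bf E}_4$.

\section{Chains of anticommutative algebras}\label{anti}

In this section the characteristic of $\kk$ is arbitrary. For $2m+8\le n$, let ${\bf L}_m$ be the $n$-dimensional two-step nilpotent Lie algebra given in Table 1 of Appendix A.

\begin{theorem}\label{lie}
If $m\ge2$ and $2m+8\le n$, then $\lev({\bf L}_m)\ge(2m-3)(m-2)$.
\end{theorem}

By a {\it system} we mean a finite-dimensional space $W$ with an ordered quadruple $\omega_0,\dots,\omega_3$ of alternating bilinear forms. An isomorphism of systems has to preserve each of the forms. Subspaces and orthogonal direct sums of systems are again systems. We write $\rad W$ for the common kernel of the four forms.

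Put $N=n-4$. We extend any system of dimension at most $N$ to dimension $N$ by adding a summand with zero forms. The extended system determines a $GL_N$-orbit in the space $\mathcal S$ of quadruples of alternating forms on $\kk^N$. We write $W\to W'$ if the orbit of $W'$ lies in the closure of the orbit of $W$, and call this degeneration proper if the two orbits differ. Since $W\cong (W/\rad W)\oplus\rad W$, non-isomorphic systems of equal dimension have different orbits.

Let $Z$ be a space with basis $z_0,\dots,z_3$. We put $A(W)=A(\beta)$, where $\beta(x\otimes y)=\sum_s\omega_s(x,y)z_s$.

\begin{lemma}\label{transfer}
If $W\to W'$, then $A(W)\to A(W')$. If the first degeneration is proper, then so is the second.
\end{lemma}

\begin{proof}
We may assume that $W$ and $W'$ are points of $\mathcal S$. The first assertion holds because $W\mapsto A(W)$ is a $GL_N$-equivariant linear map $\mathcal S\to\mathcal A_n$.

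Suppose that $A(W)\cong A(W')$. Extend the map $h$ from Lemma \ref{iso} to an element of $GL(Z)$. This group acts linearly on $\mathcal S$ and commutes with $GL_N$, and $h$ takes the orbit of $W$ onto the orbit of $W'$. So these orbits have equal dimension. As one lies in the closure of the other, they coincide.
\end{proof}

Let us introduce the main system. Put $R=\kk[\tau]/(\tau^m)$ and $X=R\oplus R$. For $s=0,1,2$, define
$$\omega_s\big((p,q),(p',q')\big)=\text{the coefficient of $\tau^{m-1}$ in }\tau^s(pq'-qp').$$
The form $\omega_0$ is nondegenerate on $X$, and
$$\omega_s(x,x')=\omega_0(\tau^sx,x')=\omega_0(x,\tau^sx').$$
Let $\xi(p,q)=p(0)$. The system $M_m$ is the space $X\oplus\langle\ell\rangle$, where $\ell$ lies in the kernels of $\omega_0,\omega_1,\omega_2$ and
$$\omega_3(x+\alpha\ell,\,x'+\alpha'\ell)=\alpha'\xi(x)-\alpha\xi(x').$$
Note that $\rad M_m=0$. We will use the following basis of $X$:
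$$u_{2d-1}=(0,\tau^{m-d}),\qquad u_{2d}=(\tau^{m-d},0)\qquad(1\le d\le m).$$
Put $u_j=0$ for $j\le0$, and $X_j=\langle u_1,\dots,u_j\rangle$. Then $\tau u_j=u_{j-2}$ and $\xi(x)=\omega_0(x,u_1)$.

\begin{lemma}\label{orbits}
For $1\le j\le 2m$ and $u\in X_j\setminus X_{j-1}$, there is an automorphism of $M_m$ that preserves $X$ and $\langle\ell\rangle$ and sends $u_j$ to $u$.
\end{lemma}

\begin{proof}
Consider the Iwahori subgroup $I=\{g\in SL_2(R)\mid g_{12}(0)=0\}$, acting on elements of $X$ written as columns. Any $g\in I$ preserves $\omega_0,\omega_1,\omega_2$ and satisfies $\xi(gx)=g_{11}(0)\xi(x)$. It therefore extends to an automorphism of $M_m$ by $\ell\mapsto g_{11}(0)^{-1}\ell$.

If $j=2d$, then $u=\tau^{m-d}(p,q)$ with $p$ invertible. If $j=2d-1$, then $u=\tau^{m-d}(\tau p,q)$ with $q$ invertible. The required elements of $I$ are, respectively,
$$\begin{pmatrix}p&0\\ q&p^{-1}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}q^{-1}&\tau p\\ 0&q\end{pmatrix}.$$
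\end{proof}

The next lemma is the central step. It shows that, in the presence of $M_m$, the removal of one dimension from another summand can be split into about $2m$ degenerations, at the end of which $M_m$ is intact.

\begin{lemma}\label{round}
Let $Y$ be a system with $\omega_2=\omega_3=0$ and $\rad Y=0$, and let $Y'\subset Y$ be a hyperplane. If $m\ge2$ and $\dim(Y\oplus M_m)\le N$, then
$$\lev A(Y\oplus M_m)\ge\lev A(Y'\oplus M_m)+2m-3.$$
\end{lemma}

\begin{proof}
Write $W=Y\oplus M_m$ and $Y'=\ker\varphi$, where $\varphi\in Y^*$. For $u\in X$, consider the hyperplane
$$H(u)=\{y+x+\alpha\ell\in W\mid\varphi(y)=\omega_0(x,u)\}.$$
We claim that there is a chain
\begin{equation}\label{chain}
W\to H(u_{2m})\to H(u_{2m-1})\to\dots\to H(u_4)\to H(0)=Y'\oplus M_m.
\end{equation}
The first arrow is obtained by multiplying a basis vector complementary to $H(u_{2m})$ by $t$. It is proper: since $\rad W=0$, the radical of the extended system grows.

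For the other arrows, choose $y^\circ\in Y$ with $\varphi(y^\circ)=1$, and identify the space $Y'\oplus M_m$ with $H(u)$ by
$$y'+x+\alpha\ell\mapsto y'+\omega_0(x,u)y^\circ+x+\alpha\ell.$$
The forms of $H(u)$ then depend polynomially on $u$. By Lemma \ref{orbits}, $H(u)\cong H(u_j)$ for all $u$ in the dense subset $X_j\setminus X_{j-1}$ of $X_j$. Thus $H(u_j)\to H(u)$ for every $u\in X_j$, which proves \eqref{chain}.

By Lemma \ref{transfer}, it remains to prove that the $2m-3$ systems $H(u_j)$, $4\le j\le 2m$, are pairwise non-isomorphic. We use invariants modelled on the chains of vectors in Kronecker's theory of pencils. For a system $H$, let $\mathcal P(H)$ be the space of all $(w_0,\dots,w_m)\in H^{m+1}$ such that
\begin{equation}\label{seq}
\omega_s(w_{i+1},w)=\omega_{s+1}(w_i,w)\qquad(w\in H,\ \ s=0,1,\ \ 0\le i<m).
\end{equation}
Let $\mathcal Q(H)\subset\mathcal P(H)$ be the subspace given by $\omega_3(w_0,H)=0$.

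First take $(y_0,\dots,y_m)\in\mathcal P(Y)$. Since $\omega_2=0$ on $Y$, the equations with $s=1$ give $\omega_1(y_i,Y)=0$ for $i\ge1$. The equations with $s=0$ then give $\omega_0(y_i,Y)=0$ for $i\ge2$. As $\rad Y=0$, we obtain
\begin{equation}\label{short}
y_i=0\quad\text{for }i\ge2.
\end{equation}

Now let $H=H(u_j)$ with $4\le j\le2m$, and put $d=\lceil j/2\rceil$, so that $2\le d\le m$. Take an element of $\mathcal P(H)$ with entries $w_i=y_i+x_i+\alpha_i\ell$, and fix $i<m$. For $s=0,1$, the functional
$$\omega_s(w_{i+1},\cdot)-\omega_{s+1}(w_i,\cdot)\in W^*$$
vanishes on $H$. Hence it is a multiple, with some coefficient $c_s$, of the functional $y+x+\alpha\ell\mapsto\varphi(y)+\omega_0(u_j,x)$. Restricting to $X$, we get
$$x_{i+1}-\tau x_i=c_0u_j,\qquad \tau(x_{i+1}-\tau x_i)=c_1u_j.$$
Thus $c_0u_{j-2}=c_1u_j$, which forces $c_0=c_1=0$. So \eqref{seq} holds for all $w\in W$. This is equivalent to the conditions $x_i=\tau^ix_0$ for all $i$ and $(y_0,\dots,y_m)\in\mathcal P(Y)$.

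Consequently, an element of $\mathcal P(H)$ is the same as a sequence $(y_i)\in\mathcal P(Y)$, arbitrary scalars $\alpha_0,\dots,\alpha_m$, and a vector $x_0\in X$ satisfying
\begin{equation}\label{member}
\omega_0(x_0,u_{j-2i})=\varphi(y_i)\qquad(0\le i\le m).
\end{equation}
These last equations express that $w_i\in H$. For $i\ge d$, both sides vanish, because $u_{j-2i}=0$ and \eqref{short} holds. For $0\le i<d$, the left sides are linearly independent functionals of $x_0$. Therefore
$$\dim\mathcal P(H)=\dim\mathcal P(Y)+(m+1)+(2m-d).$$

The projection $H\to M_m$ is surjective. So $\mathcal Q(H)$ is cut out of $\mathcal P(H)$ by the two equations $\alpha_0=0$ and $\omega_0(x_0,u_1)=0$. There are two cases.
\begin{itemize}
\item $j=2d$. The vector $u_1$ is not in the span of the vectors $u_2,u_4,\dots,u_{2d}$ occurring in \eqref{member}. Hence $\dim\mathcal Q(H)=\dim\mathcal P(H)-2$.
\item $j=2d-1$. Here $d\ge3$, and by \eqref{short} the equation \eqref{member} with $i=d-1$ already says that $\omega_0(x_0,u_1)=0$. Hence $\dim\mathcal Q(H)=\dim\mathcal P(H)-1$.
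\end{itemize}
In both cases
$$\dim\mathcal P(H)+\dim\mathcal Q(H)=2\dim\mathcal P(Y)+6m-j.$$
Thus the isomorphism class of $H(u_j)$ determines $j$.
\end{proof}

To apply Lemma \ref{round} repeatedly, we need to replenish the summand $Y$. Let $E$ be the $2$-dimensional system in which $\omega_0$ is nondegenerate and the other forms are zero.

\begin{lemma}\label{split}
If $m\ge1$ and $\dim M_{m+1}\le N$, then $M_{m+1}\to E\oplus M_m$, and the rank of $\omega_1$ drops under this degeneration.
\end{lemma}

\begin{proof}
In $M_{m+1}$, take the basis formed by $\ell$ and the vectors $a_i=(\tau^i,0)$, $b_i=(0,\tau^{m-i})$ for $0\le i\le m$. Up to skew-symmetry, the nonzero values of the forms on this basis are
\begin{equation}\label{table}
\omega_s(a_i,b_{i+s})=1\quad(s=0,1,2,\ \ 0\le i\le m-s),\qquad\omega_3(a_0,\ell)=1.
\end{equation}
Replace $a_m$ and $b_m$ by $t^{-1}a_m$ and $tb_m$. The values $\omega_s(a_{m-s},b_m)$ with $s\ge1$ are multiplied by $t$, and the others do not change. At $t=0$, the last two vectors span a summand $E$, and the remaining ones span $M_m$. The rank of $\omega_1$ drops from $2m$ to $2m-2$.
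\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Let $Y_5$ be the system with basis $e_1,\dots,e_5$ whose nonzero values, up to skew-symmetry, are
$$\omega_0(e_1,e_2)=\omega_1(e_2,e_3)=\omega_0(e_4,e_5)=1.$$
Put
$$Y_3=\langle e_1,e_2,e_3\rangle,\qquad Y_4=\langle e_1,e_2,e_3+e_4,e_5\rangle.$$
Then $Y_5\cong Y_3\oplus E$, and the hyperplane $\langle e_1,e_2,e_3+e_4\rangle$ of $Y_4$ is isomorphic to $Y_3$. We have $\rad Y_5=0$, because the kernel $\langle e_3\rangle$ of $\omega_0$ is not in the kernel of $\omega_1$. We also have $\rad Y_4=0$, because $\omega_0$ is nondegenerate on $Y_4$. By \eqref{table}, ${\bf L}_m\cong A(Y_3\oplus M_m)$.

Suppose that $m\ge2$ and $2(m+1)+8\le n$. The change of basis from Lemma \ref{split} gives a degeneration $Y_3\oplus M_{m+1}\to Y_5\oplus M_m$, which is proper because the rank of $\omega_1$ drops. Applying Lemma \ref{transfer}, and then Lemma \ref{round} twice, we get
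\begin{align*}
\lev({\bf L}_{m+1})&\ge1+\lev A(Y_5\oplus M_m)\\
&\ge1+(2m-3)+\lev A(Y_4\oplus M_m)\\
&\ge1+2(2m-3)+\lev({\bf L}_m).
\end{align*}
By induction, $\lev({\bf L}_m)\ge\sum_{i=2}^{m-1}(4i-5)=(2m-3)(m-2)$.
\end{proof}

\section{Chains of commutative algebras}\label{comm}

In this section $\operatorname{char}\kk\ne2$. Let $v_1,v_2,\dots$ be commuting variables. The {\it weight} of a monomial $v_iv_j$, $i\le j$, is $i+j$. We order these monomials by increasing weight and, within one weight, by increasing $i$:
$$\pi_1=v_1^2,\quad\pi_2=v_1v_2,\quad\pi_3=v_1v_3,\quad\pi_4=v_2^2,\quad\pi_5=v_1v_4,\quad\dots$$
Define $r=r(q)$ by requiring that $\pi_q$ has weight $r+1$. Then $\pi_1,\dots,\pi_q$ involve only $v_1,\dots,v_r$. There are $\lfloor r^2/4\rfloor$ monomials of weight at most $r$, so
\begin{equation}\label{rq}
r(q)<2\sqrt q.
\end{equation}
For $q+r(q)\le n$, let ${\bf C}_q$ be the $n$-dimensional commutative algebra given in Table 1. Let ${\bf C}_0$ be the algebra with zero multiplication.

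\begin{theorem}\label{com}
If $q\ge1$ and $q+r(q)\le n$, then $\lev({\bf C}_q)\ge\lev({\bf C}_{q-1})+q-3r(q)+1$.
\end{theorem}

Fix $q$ and put $r=r(q)$, $U=\langle v_1,\dots,v_r\rangle$. Let $K\subset S^2U$ be spanned by the monomials different from $\pi_1,\dots,\pi_q$, and put $Z=S^2U/K$. Then ${\bf C}_q=A(\beta)$ for the natural map $\beta\colon U\otimes U\to Z$.

Let $B_U\subset GL(U)$ be the stabilizer of the flag formed by the spaces $\langle v_i,\dots,v_r\rangle$, and let $P\subset GL(U)$ be the stabilizer of $K$. An element of $B_U$ sends a monomial to a multiple of itself plus monomials of greater weight. Hence $B_U\subset P$, and both groups act on $Z$. The following fact is classical, and we include its short proof.

\begin{lemma}\label{finite}
The group $B_U$ has finitely many orbits on $S^2U$. Consequently, every $P$-submodule of $Z$ contains a dense $P$-orbit.
\end{lemma}

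\begin{proof}
We show by induction on the number of variables that triangular substitutions bring any $f\in S^2U$ to a sum of monomials in pairwise disjoint sets of variables. We may assume that $v_1$ occurs in $f$.

If $v_1^2$ occurs, completing the square brings $f$ to $v_1^2+f'$, where $f'$ does not involve $v_1$. Otherwise $f=v_1l+f_0$, where $l\ne0$ and $f_0$ do not involve $v_1$. Let $v_j$ be the first variable occurring in $l$. After a triangular substitution for $v_j$, we have $l=v_j$. Then $f=(v_1+l')v_j+f'$, where $l'$ does not involve $v_1$, and $f'$ involves neither $v_1$ nor $v_j$. One more substitution gives $v_1v_j+f'$. In both cases the induction hypothesis applies to $f'$.

It follows that a $P$-submodule of $Z$ is a finite union of $P$-orbits. Since it is an irreducible variety, one of them is dense.
\end{proof}

\begin{lemma}\label{length}
The $P$-module $Z$ has composition length at least $q-r$. Its submodule generated by $\pi_q$ has dimension less than $2r$.
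\end{lemma}

\begin{proof}
As $P$ is a closed subgroup containing $B_U$, it is a group of block triangular matrices. The indices $i$ and $i+1$ lie in the same block exactly when the transposition of $v_i$ and $v_{i+1}$ preserves $K$.

Write $\pi_q=v_cv_{r+1-c}$ with $c\le r+1-c$. For $1\le i\le r$, the number of $j\in\{1,\dots,r\}$ with $v_iv_j\notin K$ equals $r-i+\varepsilon_i$. Here $\varepsilon_i=1$ if $i\le c$ or $i\ge r+1-c$, and $\varepsilon_i=0$ otherwise. If the transposition of $v_i$ and $v_{i+1}$ preserves $K$, then these numbers agree for $i$ and $i+1$. This means that $\varepsilon_i=0$ and $\varepsilon_{i+1}=1$, and so $i=r-c$. Thus all blocks of $P$ have size $1$, except possibly one block of size $2$.

If $P=B_U$, all composition factors of $S^2U$ are $1$-dimensional. Otherwise the invariant flag of $U$ induces a $P$-invariant filtration of $S^2U$ with one factor of dimension $3$, with $r-2$ factors of dimension $2$, and with all other factors of dimension $1$. In either case the sum of the numbers $\dim T-1$ over the composition factors $T$ of $S^2U$ is at most $r$. The same then holds for the $q$-dimensional quotient $Z$, which proves the first assertion.

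An element of $P$ lowers the index of a variable by at most $1$. Hence the submodule generated by $\pi_q$ lies in the span of the monomials of weights $r-1$, $r$ and $r+1$. There are at most $3r/2$ such monomials.
\end{proof}

For a nonzero $f\in Z$, let $K_f\subset S^2U$ be the preimage of $\langle f\rangle$. Let ${\bf C}(f)$ be the $n$-dimensional algebra associated with the natural map $U\otimes U\to S^2U/K_f=Z/\langle f\rangle$. Then ${\bf C}(gf)\cong{\bf C}(f)$ for $g\in P$, and ${\bf C}(\pi_q)\cong{\bf C}_{q-1}$.

\begin{lemma}\label{quot}
Let $F$ be a nonzero $P$-submodule of $Z$, and let $f$ lie in its dense orbit.

$1.$ There is a proper degeneration ${\bf C}_q\to{\bf C}(f)$, and ${\bf C}(f)\to{\bf C}(f')$ for any nonzero $f'\in F$.

$2.$ Let $F'$ be a $P$-submodule of $Z$, and let $f'$ lie in its dense orbit. If $\dim F\ge 2r$, $\dim F'\ge2r$ and ${\bf C}(f)\cong{\bf C}(f')$, then $F=F'$.
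\end{lemma}

\begin{proof}
1. Include $f$ in a basis of $Z$ and replace it by $t^{-1}f$. This gives ${\bf C}_q\to{\bf C}(f)$, and the dimension of the square of the algebra drops.

Next, choose a complement $Z'$ to $\langle f'\rangle$ in $Z$. For $e\in F\setminus Z'$, identify $Z/\langle e\rangle$ with $Z'$. The structure constants of ${\bf C}(e)$ then become regular functions on the open subset $F\setminus Z'$ of $F$. This subset contains $f'$ and meets the orbit of $f$ in a dense subset. Hence ${\bf C}(f)\to{\bf C}(f')$.

2. Let $D\subset Z$ be the closure of the set of classes of the products $xy$ with $x,y\in U$. It is a $P$-invariant cone, and $\dim D\le2r-1$ because $(tx)(t^{-1}y)=xy$. The orbit of $f$ has dimension at least $2r$, so $f\notin D$. Therefore every product $xy$ lying in $K_f$ lies in $K$. Since $K$ is spanned by monomials, it is exactly the span of the products lying in $K_f$. The same is true for $K_{f'}$.

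By Lemma \ref{iso}, $gK_f=K_{f'}$ for some $g\in GL(U)$. As $g$ permutes the products, $gK=K$. Thus $g\in P$ and $g\langle f\rangle=\langle f'\rangle$. The modules $F$ and $F'$ are generated by $f$ and $f'$, and so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{com}]
By part 1 of Lemma \ref{quot} with $F=Z$, we have ${\bf C}_q\to{\bf C}_{q-1}$. So we may assume that $q\ge3r$.

Choose a composition series $0=F_0\subset F_1\subset\dots\subset F_l=Z$ passing through the submodule generated by $\pi_q$. By Lemma \ref{length}, $l\ge q-r\ge2r$ and $\pi_q\in F_{2r}$. Let $f_i$ lie in the dense orbit of $F_i$. Lemma \ref{quot} gives a chain
$${\bf C}_q\to{\bf C}(f_l)\to{\bf C}(f_{l-1})\to\dots\to{\bf C}(f_{2r})\to{\bf C}(\pi_q)\cong{\bf C}_{q-1}.$$
Since $\dim F_i\ge i$, the same lemma shows that all arrows except possibly the last are proper. Their number is $l-2r+1\ge q-3r+1$.
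\end{proof}

\begin{corollary}\label{comsum}
If $n\ge9$ and $Q=\lfloor n-2\sqrt n\rfloor$, then $\lev({\bf C}_Q)\ge n^2/2-6n^{3/2}$.
\end{corollary}

\begin{proof}
By \eqref{rq}, we have $q+r(q)\le n$ for all $q\le Q$. Theorem \ref{com} gives
$$\lev({\bf C}_Q)\ge\sum_{q=1}^Q\big(q+1-6\sqrt q\big)\ge\frac{(Q+1)^2}2-4(Q+1)^{3/2}.$$
Since $n-2\sqrt n\le Q+1\le n$, the right side is at least $n^2/2-2n^{3/2}-4n^{3/2}$.
\end{proof}

\section{Varieties defined by identities}\label{var}

The characteristic of $\kk$ is again arbitrary. Let $\mathfrak V$ be the class of all algebras satisfying some set of polynomial identities. We call $\mathfrak V$ {\it nontrivial} if it contains an algebra with nonzero multiplication. Identities are preserved by degenerations, so a chain starting in $\mathfrak V$ stays in $\mathfrak V$.

\begin{theorem}\label{main}
Let $\mathfrak V$ be a nontrivial variety. Then $\lev_n(\mathfrak V)\le n(n+1)/2$ for all $n$, and the following lower bounds hold for $n\ge13$.

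$1.$ If $\mathfrak V$ contains a noncommutative algebra or $\operatorname{char}\kk=2$, then
$$\lev_n(\mathfrak V)\ge\frac{(n-12)(n-13)}2.$$

$2.$ In the remaining case, $\lev_n(\mathfrak V)\ge n^2/2-6n^{3/2}$.

In particular, $\lim\limits_{n\to\infty}\lev_n(\mathfrak V)/n^2=1/2$.
\end{theorem}

\begin{proof}
The upper bound follows from Corollary \ref{bound}. Let $\mathfrak N^-$ be the variety defined by $x^2=0$ and $(xy)z=0$, and let $\mathfrak N^+$ be the variety defined by $xy=yx$ and $(xy)z=0$. They contain the algebras ${\bf L}_m$ and ${\bf C}_q$, respectively.

Since $\kk$ is infinite, $\mathfrak V$ is defined by its multihomogeneous identities. Those of degree at least $3$ hold in both $\mathfrak N^-$ and $\mathfrak N^+$. There are none of degree $1$, because $\mathfrak V$ is nontrivial. If $\alpha xy+\gamma yx=0$ holds in $\mathfrak V$, then interchanging $x$ and $y$ and eliminating $yx$ gives $(\alpha^2-\gamma^2)xy=0$, and so $\alpha=\pm\gamma$. Hence, up to scalars, the multihomogeneous identities of $\mathfrak V$ of degree $2$ are among
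$$x^2=0,\qquad xy+yx=0,\qquad xy-yx=0.$$

In case 1, the third identity either fails in $\mathfrak V$ or coincides with the second. Therefore $\mathfrak N^-\subset\mathfrak V$. Take $m=\lfloor(n-8)/2\rfloor$. Then $m\ge2$ and $2m\ge n-9$, and Theorem \ref{lie} gives
$$\lev_n(\mathfrak V)\ge\frac{(2m-3)(2m-4)}2\ge\frac{(n-12)(n-13)}2.$$

In case 2, the third identity holds and $\operatorname{char}\kk\ne2$. Either of the first two would then imply $xy=0$. Therefore $\mathfrak N^+\subset\mathfrak V$, and Corollary \ref{comsum} applies.
\end{proof}

\begin{corollary}
The maximal level of an $n$-dimensional algebra is $n^2/2+O(n)$ in the class of all algebras and in the classes of associative, Lie, Malcev, Leibniz, Novikov, flexible and bicommutative algebras. It is $n^2/2+O(n^{3/2})$ in the classes of commutative, commutative associative and Jordan algebras. The same estimates hold for the nilpotent algebras in each of these classes.
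\end{corollary}

\begin{proof}
Each class in the first list contains $\mathfrak N^-$, and so falls under case 1 of Theorem \ref{main}. Each class in the second list is nontrivial. The algebras that give the lower bounds are nilpotent.
\end{proof}

For the variety of all algebras, the bound $n(n+1)/2$ is attained when $n=1$ and, by \cite{KV}, when $n=2$. We do not know whether it is attained for all $n$, or whether the error term in case 2 of Theorem \ref{main} can be made linear.

\section*{Appendix A. Multiplication tables}
\addcontentsline{toc}{section}{Appendix A. Multiplication tables}

Each basis below is completed to $n$ elements by vectors from the annihilator. Products of basis elements that do not follow from the listed ones by anticommutativity or commutativity are zero.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
\multicolumn{3}{|l|}{\bf Table 1}\\
\hline
algebra & basis & products\\
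\hline
${\bf L}_m$ & $e_1,e_2,e_3,\ \ell,\ z_0,z_1,z_2,z_3,$ & $e_1e_2=z_0,\quad e_2e_3=z_1,\quad a_0\ell=z_3,$\\
(anticommutative) & $a_i,b_i\ \ (0\le i<m)$ & $a_ib_{i+s}=z_s\ \ (s=0,1,2,\ \ 0\le i<m-s)$\\
\hline
${\bf C}_q$ & $v_1,\dots,v_{r(q)},$ & $v_i\cdot v_j=z_p$ if $\pi_p$ is the monomial $v_iv_j$\\
(commutative) & $z_1,\dots,z_q$ & and $1\le p\le q$\\
\hline
\end{tabular}
\end{center}

\end{document}
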